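\documentclass{article}

\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}

\title{An exact bound for packing edge disjoint cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r\ge 3$ and let $G$ be a graph with $n$ vertices and $t_{r-1}(n)+k$ edges, where $t_{r-1}(n)$ is the Tur\'an number of $K_r$. Confirming a conjecture of Gy\H{o}ri, Balogh and Wigal showed that $G$ contains $(2-o(1))k/r$ edge disjoint $r$-cliques. We remove the error term: for large $n$ there are always $\floor{2k/r}$ such cliques. We find all graphs attaining this bound, and the order of the guaranteed surplus over it for every $k$. We also determine the guaranteed number of cliques up to a factor of $8$, independently of $r$.
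\end{abstract}

\section{Introduction}

Let $T_{r-1}(n)$ be the complete $(r-1)$-partite graph on $n$ vertices with parts as equal as possible, and let $t_{r-1}(n)$ be its number of edges. Write $\nu_r(G)$ for the largest number of edge disjoint $r$-cliques in $G$. For an integer $0\le k\le \binom n2-t_{r-1}(n)$, put
\[ \phi_r(n,k)=\min\{\nu_r(G): |V(G)|=n,\ e(G)=t_{r-1}(n)+k\}. \]
The decomposition theorem of Erd\H{o}s, Goodman and P\'osa \cite{EGP} says that $\phi_3(n,k)\ge k/2$, and a theorem of Gy\H{o}ri and Tuza \cite{GT} gives $\phi_r(n,k)\ge 2k/(r(r-2))$ for $r\ge4$. Gy\H{o}ri \cite{Gyori1991,Gyori1992} conjectured that the right coefficient is $2/r$, as it is for the complete graph. This was proved for $r=3$ by Kr\'al', Lidick\'y, Martins and Pehova \cite{KLMP}, and in general by Balogh and Wigal.

\begin{theorem}[Balogh and Wigal \cite{BW}]\label{thm:BW}
For fixed $r\ge3$ we have $\phi_r(n,k)\ge(2-o(1))k/r$.
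\end{theorem}

For triangles, Blumenthal, Lidick\'y, Pehova, Pfender, Pikhurko and Volec \cite{BLPPPV} removed the error term using flag algebras and stability. They showed that $\phi_3(n,k)\ge(2k-1)/3$ for large $n$, and described the extremal graphs. For general $r$, precise results are available when $k$ is small.

\begin{theorem}[Gy\H{o}ri \cite{Gyori1991}]\label{thm:gyori}
For fixed $r\ge3$ and $k=o(n^2)$ we have $\phi_r(n,k)\ge k-O(k^2/n^2)$.
\end{theorem}

We use only the following consequence: there is $\eta=\eta(r)>0$ such that $\phi_r(n,k)\ge3k/4$ whenever $n$ is large and $k\le\eta n^2$. Recently, Bai, He, Ma and Yan \cite{BHMY} found the coefficient of $k^2/n^2$ in Theorem~\ref{thm:gyori} for $n\ll k\ll n^2$. For graphs with a forbidden clique, Liu and Zeng \cite{LZ} obtained $k$ edge disjoint $r$-cliques when $K_{r+1}$ is forbidden and $n$ is large, and He and Ma \cite{HM} found the best asymptotic coefficient of $k$ for every forbidden clique.

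We prove the exact form of Theorem~\ref{thm:BW} for every $r$. Throughout, $p=r-1$, and for a graph with $t_p(n)+k$ edges we write
\[ m=\binom n2-t_p(n)-k \qquad\text{and}\qquad k^*=n\floor{\frac{n-1}{p}}-2k. \]
Thus $m$ is the number of missing edges. Counting the missing edges of $T_p(n)$ vertex by vertex gives
\begin{equation}\label{eq:kstar}
k^*=2m+\Delta,
\end{equation}
where $\Delta$ is the number of vertices of $T_p(n)$ in parts of size less than $\ceil{n/p}$. So $\Delta=0$ if $p\mid n$, and $\Delta\ge\floor{n/p}$ otherwise.

\begin{theorem}\label{thm:main}
For every $r\ge3$ there are $c>0$ and $n_0$ such that, for all $n\ge n_0$ and all $k$,
\[ \floor{\frac{2k}{r}+c\min\{k,k^*\}}\le\phi_r(n,k)\le\frac{2k}{r}+\min\{k,k^*\}. \]
In particular, $\phi_r(n,k)\ge\floor{2k/r}$.
\end{theorem}

\begin{theorem}\label{thm:equality}
Let $r\ge3$, let $n$ be sufficiently large, and let $G$ be an $n$-vertex graph with $t_p(n)+k$ edges, where $k\ge0$. Then $\nu_r(G)=\floor{2k/r}$ if and only if either $G=T_p(n)$, or $p\mid n$ and $2m\le\rho$, where $\rho$ is the remainder of $n(n/p-1)$ modulo $r$.
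\end{theorem}

The assumption that $n$ is large cannot be dropped; see Section~\ref{sec:conclusion}.

To state our other results we need fractional packings. Let $\nu_r^*(G)$ be the largest total weight of a nonnegative weighting of the $r$-cliques of $G$ in which the cliques through each edge have total weight at most $1$. A \emph{fractional cover} is a map $w:E(G)\to[0,1]$ such that the edges of every $r$-clique have total weight at least $1$. By linear programming duality, $\nu_r^*(G)$ is the least total weight of a fractional cover.

\begin{theorem}[Haxell and R\"odl \cite{HR}]\label{thm:HR}
For fixed $r$, all $n$-vertex graphs $G$ satisfy $\nu_r^*(G)-\nu_r(G)=o(n^2)$, uniformly in $G$.
\end{theorem}

For an $n$-vertex graph $G$, define the real numbers $q$ and $k'$ by
\begin{equation}\label{eq:q}
e(G)=(1-q)\frac{n^2}{2}=\left(1-\frac1p\right)\frac{n^2}{2}+k'.
\end{equation}
If $e(G)=t_p(n)+k$, then $k-p/8\le k'\le k$. The main theorem of \cite{BW} is the inequality $\nu_r^*(G)\ge2k'/r$. We improve it at every density strictly between those of the Tur\'an graph and the complete graph.

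\begin{theorem}\label{thm:strict}
For all $r\ge3$ and all graphs $G$,
\[ \nu_r^*(G)\ge\left(\frac2r+\frac{q^2}{25}\right)k'. \]
\end{theorem}

Almost complete graphs are treated separately.

\begin{theorem}\label{thm:dense}
For every $r\ge3$ there is $\eta>0$ such that, if $n$ is large and $m\le\eta n^2$, then
\[ \phi_r(n,k)\ge\floor{\frac{2k+k^*/12}{r}}. \]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorems~\ref{thm:strict} and~\ref{thm:dense}]
Adding $k$ edges to $T_p(n)$ shows that $\phi_r(n,k)\le k$. A vertex lies in at most $\floor{(n-1)/p}$ edge disjoint $r$-cliques, so $\phi_r(n,k)\le(2k+k^*)/r$. This proves the upper bound.

Choose $\eta>0$ small enough for Theorem~\ref{thm:dense} and for the consequence of Theorem~\ref{thm:gyori}. If $k\le\eta n^2$, then $\phi_r(n,k)\ge3k/4\ge2k/r+k/12$. If $m\le\eta n^2$, then Theorem~\ref{thm:dense} applies. Otherwise $k>\eta n^2$ and $q>2\eta$, so Theorems~\ref{thm:HR} and~\ref{thm:strict} give
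\begin{equation}\label{eq:middle}
\phi_r(n,k)\ge\left(\frac2r+\frac{4\eta^2}{25}\right)k-o(n^2)\ge\left(\frac2r+\frac{\eta^2}{10}\right)k.
\end{equation}
Hence $c=\min\{1/(12r),\eta^2/10\}$ works.
\end{proof}

The constant $c$ depends on $r$. Our last theorem shows that, for large $r$, the bound $2k/r$ can be too small by a factor of order $r$.

\begin{theorem}\label{thm:uniform}
For all $r\ge3$, all $n$-vertex graphs $G$ and all real $z>0$,
\[ \nu_r^*(G)\ge\frac{n^2}{4z^2}\left(1-\exp\left(-\tfrac38\,(2z-qz^2-p)\right)\right). \]
\end{theorem}

\begin{corollary}\label{cor:uniform}
\begin{enumerate}
\item[(i)] For every $r\ge3$, all $n\ge n_0(r)$ and all $k$,
\[ \frac18\min\left\{k,\frac{n^2}{p^2}\right\}\le\phi_r(n,k)\le\min\left\{k,\frac{n^2}{p^2}\right\}. \]
\item[(ii)] For every $\varepsilon>0$ there is $A$, independent of $r$, such that if $n\ge n_0(r,\varepsilon)$ and $k\ge An^2/p^2$, then
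\[ \phi_r(n,k)=(1\pm\varepsilon)\left(1+\frac{\sqrt{2pk}}{n}\right)^2\frac{n^2}{4p^2}. \]
\end{enumerate}
\end{corollary}

Since $k<n^2/(2p)$, part (ii) concerns large $r$.

In Section~\ref{sec:sym} we prove Theorem~\ref{thm:uniform} and Corollary~\ref{cor:uniform}. We use symmetrization, as in \cite{BW,MS}, with an extra convex term that allows a concave lower bound. In Section~\ref{sec:strict} we prove Theorem~\ref{thm:strict}. Like He and Ma \cite{HM}, we fix a cover and optimize the vertex weights, but we also optimize over fractional deletions of edges. In Section~\ref{sec:dense} we prove Theorems~\ref{thm:dense} and~\ref{thm:equality}. The reduction to nearly extremal graphs follows the plan of \cite{BLPPPV}, and deleting a sparse subgraph to achieve divisibility is the method of \cite{ACY,CY}.

\section{Symmetrization}\label{sec:sym}

Fix a graph $G$ and an optimal fractional cover $w$. Write $u\not\sim v$ if $uv\notin E(G)$; in particular $v\not\sim v$. Let $s_+=\max\{s,0\}$. For $y\in\mathbb R_{\ge0}^{V(G)}$ put
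\[ d_v=\sum_{u\not\sim v}y_u,\qquad C(y)=\sum_{uv\in E(G)}w_{uv}y_uy_v,\qquad \Psi(y)=\sum_v\left(y_v(2-d_v)+y_v^2(1-d_v)_+^2\right)-p. \]
Let $\Phi(s)=(1-e^{-3s/8})/4$. This function is strictly increasing, and $\Phi''=-\frac38\Phi'$.

\begin{lemma}\label{lem:sym}
For every $z>0$, the minimum of $C(y)-\Phi(\Psi(y))$ over $\{y\ge0:\sum_vy_v\le z\}$ is attained at a vector whose support is a clique and whose coordinates are at most $1$.
\end{lemma}

\begin{proof}
Take a minimizer $y$ with smallest support. The function $\Psi$ is continuously differentiable, and
\[ \partial_v\Psi=2(1-d_v)+2y_v(1-d_v)_+^2-2\sum_{u\not\sim v}y_u^2(1-d_u)_+. \]
Let $y_v>0$. Decreasing $y_v$ does not increase $C$, so minimality gives $\partial_v\Psi\ge0$. This forces $d_v\le1$, and hence $y_v\le d_v\le1$. Keep only the term $u=v$ of the last sum, and note that $y_v(1-d_v-y_v)\le y_v(1-2y_v)\le1/8$. We obtain
\begin{equation}\label{eq:derivative}
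0\le\partial_v\Psi\le2(1-d_v)\bigl(1+y_v(1-d_v-y_v)\bigr)\le\tfrac94(1-d_v).
\end{equation}

Suppose that $u,v$ are distinct nonadjacent vertices of the support. Let $y(s)$ be obtained from $y$ by adding $s$ to $y_u$ and subtracting $s$ from $y_v$. Along this line $d_u$ and $d_v$ are constant, while $C$, $\sum_jy_j(2-d_j)$ and all the $d_j$ are affine. Therefore $y_j^2(1-d_j)_+^2$ is convex in $s$ for $j\ne u,v$. For $j\in\{u,v\}$ it is a quadratic with leading coefficient $(1-d_j)^2$. Put $b=\max\{1-d_u,1-d_v\}$ and $a=\partial_u\Psi-\partial_v\Psi$. Then
\[ \Psi(y(s))\ge\Psi(y)+as+b^2s^2, \]
and $|a|\le9b/4$ by \eqref{eq:derivative}.

If $b>0$, then Taylor's theorem gives
\[ \frac{\Phi(\Psi(y(s)))+\Phi(\Psi(y(-s)))}{2}\ge\Phi(\Psi(y))+\Phi'(\Psi(y))\left(b^2-\frac{3a^2}{16}\right)s^2+O(|s|^3). \]
Here $3a^2/16\le243b^2/256<b^2$. As $C$ is affine, for small $s\ne0$ one of $y(s)$ and $y(-s)$ contradicts the minimality of $y$.

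If $b=0$, then $\Psi(y(s))\ge\Psi(y)$ for all admissible $s$. Move in a direction in which $C$ does not increase, until $y_u$ or $y_v$ vanishes. This gives a minimizer with smaller support, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:rounding}
If $y$ is supported on a clique and all its coordinates are at most $1$, then $C(y)\ge\Phi(\Psi(y))$.
\end{lemma}

\begin{proof}
We may assume $\Psi(y)>0$. Put $\pi_v=\min\{1,2y_v\}$. On the support, $d_v=y_v$ and $y_v(2-y_v)+y_v^2(1-y_v)^2\le\pi_v$. Thus $\Psi(y)\le\sum_v\pi_v-p$.

We apply dependent rounding \cite{DT,Srinivasan} to $\pi$. While two coordinates lie in $(0,1)$, move a random amount of mean zero from one to the other, so that one of them becomes $0$ or $1$. If one fractional coordinate remains, round it without changing its mean. No step increases the expected product of two distinct coordinates.

We obtain a random clique $S$ with $\mathbb P(u,v\in S)\le\pi_u\pi_v\le4y_uy_v$ for $u\ne v$. Its size has mean $\sum_v\pi_v$ and is always the floor or the ceiling of this number. As $w$ is a cover,
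\[ 4C(y)\ge\mathbb E\sum_{\{u,v\}\subseteq S}w_{uv}\ge\mathbb P(|S|\ge r)\ge\min\{1,\Psi(y)\}\ge4\Phi(\Psi(y)). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By the two lemmas, $C(y)\ge\Phi(\Psi(y))$ for every $y\ge0$. Take $y_v=z/n$ for all $v$. Then $C(y)=z^2\nu_r^*(G)/n^2$ and $\Psi(y)\ge2z-qz^2-p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
The upper bound in (i) follows from $\phi_r(n,k)\le k$ and $\binom n2/\binom r2\le n^2/p^2$. For the lower bound, Theorem~\ref{thm:gyori} lets us assume $k>\eta n^2$. Taking $z=p$ in Theorem~\ref{thm:uniform} and using concavity gives
\[ \nu_r^*(G)\ge\frac{n^2}{4p^2}\left(1-e^{-3p^2k'/(4n^2)}\right)\ge\frac{1-e^{-3/4}}{4}\min\left\{k',\frac{n^2}{p^2}\right\}. \]
Since $(1-e^{-3/4})/4>0.13$, Theorem~\ref{thm:HR} finishes the proof of (i).

For (ii), let $A>1$ and $\sigma=2pk/n^2$. Then $2A/p\le\sigma<1$ and $q=(1-\sigma)/p+o(1)$. Put $u=\sqrt A$. Then $2u/p\le\sigma/\sqrt A$, so for large $n$ we have
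\[ 1-q(p+u)\ge\sigma-2u/p\ge\sigma(1-A^{-1/2}). \]
The number $z=(p+u)/(1+\sqrt{1-q(p+u)})$ satisfies $2z-qz^2-p=u$. Theorem~\ref{thm:uniform} therefore gives
\[ \nu_r^*(G)\ge(1-e^{-3u/8})\frac{\bigl(1+\sqrt{\sigma(1-A^{-1/2})}\bigr)^2}{4p^2(1+A^{-1/2})^2}\,n^2. \]
Together with Theorem~\ref{thm:HR}, this is the required lower bound when $A$ is large.

For the upper bound we use a clique joined to a complete multipartite graph, a family also used in \cite{BHMY,Gyori1992}. Let
\[ \tau=\sqrt\sigma,\qquad s=\ceil{p\,\frac{1-\tau}{1+\tau}},\qquad a=\min\{n,\ceil{\tau n+n^{2/3}}\}, \]
and join $K_a$ completely to $T_s(n-a)$. If $a<n$, the number of missing edges is at most
\[ \frac{(n-a)^2}{2s}\le\frac{(1-\tau)^2n^2-n^{4/3}}{2s}\le\frac{(1-\sigma)n^2}{2p}-\frac n2\le m. \]
So in every case the graph has at least $t_p(n)+k$ edges. Each $r$-clique has at least $r-s$ vertices in $K_a$, and $r-s\ge t:=2p\tau/(1+\tau)\ge2A$. Deleting surplus edges, we conclude that
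\[ \phi_r(n,k)\le\frac{a^2}{t(t-1)}\le\frac{1+o(1)}{1-1/(2A)}\cdot\frac{(1+\tau)^2n^2}{4p^2}. \qedhere \]
\end{proof}

\section{Proof of Theorem~\ref{thm:strict}}\label{sec:strict}

Put $\beta=1/25$. Suppose that $G$ is a counterexample, and fix an optimal fractional cover $w$ of $G$. Let $x$ be a probability vector on $V(G)$, and choose $g_{uv}\in[0,1]$ for every edge $uv$. Set $g_{uv}=w_{uv}=0$ for all other pairs, including $u=v$. In this section we write, summing over ordered pairs,
\[ q=\sum_{u,v}(1-g_{uv})x_ux_v,\qquad \kappa=\frac12\left(\frac1p-q\right),\qquad C=\frac12\sum_{u,v}g_{uv}w_{uv}x_ux_v. \]
When $x$ is uniform and $g=1$ on $E(G)$, the number $q$ agrees with \eqref{eq:q}, and $\kappa=k'/n^2$ and $C=\nu_r^*(G)/n^2$. Hence
\[ f(x,g)=C-\left(\frac2r+\beta q^2\right)\kappa \]
takes a negative value. Fix a minimizer $(x,g)$ of $f$, and discard the vertices with $x_v=0$. Since $f<0$, we have $\kappa>0$, and so $0<q<1/p$ and $2p\kappa<1$.

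As $q=1/p-2\kappa$, the derivative of $(2/r+\beta q^2)\kappa$ with respect to $\kappa$ is
\[ \lambda=\frac2r+\beta q^2-4\beta\kappa q\ge\frac{4}{3p}-\frac{2\beta}{p^2}\ge\frac1p. \]
Define
\[ P_{uv}=1-g_{uv}+\frac{g_{uv}w_{uv}}{\lambda},\qquad \xi=4\beta p\kappa q, \]
and note that $\xi\le2\beta q\le\beta$. Let $H$ be the graph of pairs with $g_{uv}>0$. For a vertex set $S$, let $P(S)$ be the sum of $P_{uv}$ over the unordered pairs of distinct vertices of $S$.

\begin{claim}\label{clm:stationary}
The following hold.
\begin{enumerate}
\item[(a)] We have $0\le P_{uv}\le1$ for all $u,v$, and $P_{uv}=1$ whenever $g_{uv}<1$.
\item[(b)] Every $r$-clique $S$ of $H$ satisfies $P(S)\ge1/\lambda$.
\item[(c)] For every $v$ we have $\sum_uP_{uv}x_u<(1+\xi)/p$.
\end{enumerate}
\end{claim}

\begin{proof}
For an edge $uv$ of $G$ we have $\partial f/\partial g_{uv}=x_ux_v(w_{uv}-\lambda)$. Thus $g_{uv}>0$ implies $w_{uv}\le\lambda$, and $g_{uv}<1$ implies $w_{uv}\ge\lambda$. This gives (a). It also shows that $P_{uv}=w_{uv}/\lambda$ on the edges of $H$, which gives (b).

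Next, $\partial f/\partial x_v=\lambda\sum_uP_{uv}x_u$ does not depend on $v$, by minimality. So each sum in (c) equals $\sum_{u,v}P_{uv}x_ux_v=q+2C/\lambda$. From $f<0$ we get $C<(\lambda+4\beta\kappa q)\kappa$. Therefore
\[ q+\frac{2C}{\lambda}<\frac1p+\frac{8\beta\kappa^2q}{\lambda}\le\frac1p+8\beta p\kappa^2q\le\frac{1+\xi}{p}. \qedhere \]
\end{proof}

\begin{claim}\label{clm:greedy}
The graph $H$ has a $p$-clique $K$ with $P(K)\le1/\lambda-1-q/3$.
\end{claim}

\begin{proof}
By averaging, some vertex $v_1$ satisfies $\sum_u(1-g_{uv_1})x_u\ge q$. By Claim~\ref{clm:stationary}(a), the vertices $u$ with $P_{uv_1}=1$ have total weight at least $q$.

Suppose that a clique $v_1,\dots,v_j$ has been chosen, where $j\le p-1$. Put $h_j(u)=\sum_{i\le j}P_{uv_i}$ and $\mu_j=j(1+\xi)/p$. Since $\xi\le2\beta/p$, we have $\mu_j<1$. Let $v_{j+1}$ minimize $h_j$, and let $\gamma$ be the minimum value. Claim~\ref{clm:stationary}(c) gives $\gamma\le\sum_ux_uh_j(u)<\mu_j<1$. Hence, by Claim~\ref{clm:stationary}(a), $v_{j+1}$ is adjacent in $H$ to $v_1,\dots,v_j$. Moreover, $h_j\ge1$ on a set of weight at least $q$, so $\mu_j\ge\gamma+q(1-\gamma)$. It follows that $\gamma\le\mu_j-q(1-\mu_j)$.

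Summing over $j$, the clique $K=\{v_1,\dots,v_p\}$ satisfies
\[ P(K)\le\frac{p-1}{2}\bigl(1+\xi-q(1-\xi)\bigr). \]
On the other hand, $\lambda\le2/r+\beta q^2$ and $r^2q\le r^2/p\le9(p-1)/2$, so
\[ \frac1\lambda\ge\frac r2-\frac{r^2\beta q^2}{4}\ge1+\frac{p-1}{2}\left(1-\frac94\beta q\right). \]
Using $\xi\le2\beta q\le\beta$, we obtain
\[ \frac1\lambda-1-P(K)\ge\frac{p-1}{2}\left(q(1-\xi)-\xi-\frac94\beta q\right)\ge\frac q2\left(1-\frac{21}{4}\beta\right)\ge\frac q3. \qedhere \]
\end{proof}

Write $K=\{v_1,\dots,v_p\}$ and $h(u)=\sum_{i=1}^pP_{uv_i}-1$. If $u$ is adjacent in $H$ to all of $K$, then $h(u)\ge q/3$ by Claims~\ref{clm:stationary}(b) and~\ref{clm:greedy}. Otherwise $P_{uv_i}=1$ for some $i$. Hence $h(u)\ge0$ for every $u$. Let $B=\{u:h(u)<q/6\}$.

\begin{claim}\label{clm:partite}
The graph $H[B]$ is $p$-partite.
\end{claim}

\begin{proof}
A vertex $u\in B$ is not adjacent to all of $K$. Since $h(u)<1$, there is exactly one $i$ with $g_{uv_i}=0$, where possibly $u=v_i$. Let $B_i$ be the set of vertices of $B$ with this value of $i$. Suppose that $u,u'\in B_i$ are adjacent. Then $S=(K\setminus\{v_i\})\cup\{u,u'\}$ is an $r$-clique of $H$, and
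\[ P(S)\le P(K)+h(u)+h(u')+P_{uu'}<P(K)+\frac q3+1\le\frac1\lambda. \]
This contradicts Claim~\ref{clm:stationary}(b).
\end{proof}

Let $b$ be the total weight of the vertices outside $B$. By Claim~\ref{clm:stationary}(c), $\sum_ux_uh(u)<\xi$. Therefore
\[ b<6\xi/q=24\beta p\kappa<p\kappa. \]
However, Claim~\ref{clm:partite} and the Cauchy--Schwarz inequality give $q\ge(1-b)^2/p\ge(1-2b)/p$, which says that $b\ge p\kappa$. This contradiction proves Theorem~\ref{thm:strict}.

\section{Proofs of Theorems~\ref{thm:dense} and~\ref{thm:equality}}\label{sec:dense}

A graph is \emph{$K_r$-divisible} if all its degrees are divisible by $p$ and its number of edges is divisible by $\binom r2$.

\begin{theorem}[Barber, K\"uhn, Lo and Osthus \cite{BKLO}]\label{thm:BKLO}
For every $r\ge3$ there is $\varepsilon_0>0$ such that, for large $N$, the edges of every $K_r$-divisible $N$-vertex graph of minimum degree at least $(1-\varepsilon_0)N$ can be partitioned into $r$-cliques.
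\end{theorem}

Fix $\alpha=1/(50p)$ and $\varepsilon=\min\{\varepsilon_0/2,\alpha/(30r)\}$. For a graph $H$, put
\[ J(H)=\sum_v\floor{\deg_H(v)/p}. \]
Counting cliques at each vertex shows that $\nu_r(H)\le\floor{J(H)/r}$.

\begin{lemma}\label{lem:core}
Let $N$ be large, and let $H$ be an $N$-vertex graph whose complement has maximum degree at most $\varepsilon N$. Then
\[ \nu_r(H)\ge\floor{\frac{J(H)-\ceil{\alpha N}}{r}}. \]
If at least $\alpha N$ vertices have degree not divisible by $p$, then $\nu_r(H)=\floor{J(H)/r}$.
\end{lemma}

\begin{proof}
Start with $a_v=\floor{\deg_H(v)/p}$. If fewer than $\alpha N$ degrees are not divisible by $p$, decrease $a_v$ by one at $\ceil{\alpha N}$ vertices. Then decrease $a_v$ by one at no more than $r-1$ vertices, so that $r$ divides $\sum_va_v$. It suffices to find $\sum_va_v/r$ edge disjoint $r$-cliques.

Put $\ell_v=\deg_H(v)-pa_v$. Then $0\le\ell_v\le3r$, and at least $\alpha N$ of the $\ell_v$ are positive. Their sum is even, since $pr$ is even. Choose $L\subseteq H$ with as many edges as possible subject to $\deg_L(v)\le\ell_v$ for all $v$. We claim that equality holds at every vertex.

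Call $v$ \emph{deficient} if $\deg_L(v)<\ell_v$. Let $\Gamma(v)$ be the set of vertices not adjacent to $v$ in $H-E(L)$, including $v$ itself. Then $|\Gamma(v)|\le2\varepsilon N$. By maximality, the deficient vertices are pairwise nonadjacent in $H-E(L)$, so there are at most $2\varepsilon N$ of them. Hence
\[ e(L)\ge(\alpha-2\varepsilon)N/2>12r\varepsilon N. \]
If some vertex is deficient, then by parity there are deficient vertices $u,v$ such that either $u\ne v$, or $u=v$ and $\deg_L(v)\le\ell_v-2$. At most $12r\varepsilon N$ edges of $L$ meet $\Gamma(u)\cup\Gamma(v)$, so some edge $xy$ of $L$ avoids this set. Replacing $xy$ by $ux$ and $vy$ contradicts maximality.

Thus $H-E(L)$ has degrees $pa_v$ and exactly $\binom r2\sum_va_v/r$ edges. Its minimum degree is at least $(1-2\varepsilon)N$, so Theorem~\ref{thm:BKLO} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
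Let $G$ have $m\le\eta n^2$ missing edges, where $\eta$ is sufficiently small in terms of $r$ and $\varepsilon$. Let $X$ be the set of vertices incident with more than $\varepsilon n/4$ missing edges. Then
\begin{equation}\label{eq:X}
|X|\le\frac{8m}{\varepsilon n}\le\frac{\varepsilon n}{200p}.
\end{equation}
We first cover most edges at $X$. For each $v\in X$ in turn, choose a maximal family of vertex disjoint $p$-cliques in $N_G(v)\setminus X$ whose edges have not yet been used, and add $v$ to each of them. Let $\mathcal P$ be the resulting family of edge disjoint $r$-cliques. Let $U$ be the set of edges that meet $X$ and are not covered by $\mathcal P$.

\begin{claim}\label{clm:uncovered}
We have $|U|\le m/10$.
\end{claim}

\begin{proof}
Each vertex outside $X$ lies in at most $|X|$ members of $\mathcal P$. So the number of pairs outside $X$ that are missing or used never exceeds $m+p|X|n\le(1+8p/\varepsilon)\eta n^2$. Suppose that $t$ vertices of $N_G(v)\setminus X$ are left over when $v$ is processed. The unused edges among them contain no $p$-clique, so Tur\'an's theorem gives
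\[ \frac{t^2}{2p}-\frac t2\le\left(1+\frac{8p}{\varepsilon}\right)\eta n^2. \]
Hence $t\le\varepsilon n/200$, provided $\eta$ is small and $n$ is large. By \eqref{eq:X}, $|U|\le|X|(\varepsilon n/200+|X|)\le|X|\varepsilon n/100\le m/10$.
\end{proof}

Let $G_1=G-U$, and let $H$ be the graph of unused edges on $V(G)\setminus X$. Then $H$ has $N\ge n/2$ vertices, and its complement has maximum degree at most $\varepsilon n/4+p|X|\le\varepsilon N$. The edges of $G_1$ are partitioned into $E(H)$ and the cliques of $\mathcal P$. Consequently $\deg_{G_1}(v)\equiv\deg_H(v)\pmod p$ for $v\notin X$, and
\begin{equation}\label{eq:split}
J(G_1)=J(H)+r|\mathcal P|,\qquad \nu_r(G)\ge\nu_r(H)+|\mathcal P|.
\end{equation}

\begin{claim}\label{clm:J}
We have $J(G_1)\ge2k+k^*/6-p$. If $p\mid n$, then $J(G_1)\ge2k+k^*/6$.
\end{claim}

\begin{proof}
The graph $G_1$ has $m_1\le11m/10$ missing edges. Let $\bar d_v$ be the number of them at $v$. Summing $\floor{(n-1-\bar d_v)/p}\ge\floor{(n-1)/p}-\bar d_v$ over $v$ and using \eqref{eq:kstar}, we get
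\[ J(G_1)\ge2k+k^*-2m_1\ge2k+\Delta-m/5. \]
Next, $2(k+m)=n(n-1)-2t_p(n)\le n^2/p-n+p/4$. Summing $\floor{(n-1-\bar d_v)/p}\ge(n-p-\bar d_v)/p$ over $v$ therefore gives
\[ J(G_1)\ge\frac{n^2}{p}-n-m_1\ge2k+\frac{9m}{10}-\frac p4. \]
The term $p/4$ can be omitted when $p\mid n$. The claim follows by averaging the two bounds, since $k^*/6=m/3+\Delta/6$.
\end{proof}

Suppose first that $p\mid n$ and $m\le n/8$. Then at least $n/2$ vertices have degree $n-1$ in $G_1$. They lie outside $X$, and their degrees in $H$ are not divisible by $p$. By Lemma~\ref{lem:core}, \eqref{eq:split} and Claim~\ref{clm:J},
\[ \nu_r(G)\ge\floor{J(G_1)/r}\ge\floor{(2k+k^*/6)/r}. \]
In every other case, \eqref{eq:kstar} gives $k^*\ge n/(2p)$, so $\ceil{\alpha N}+p\le k^*/12$ for large $n$. The same three statements now give
\[ \nu_r(G)\ge\floor{\frac{J(G_1)-\ceil{\alpha N}}{r}}\ge\floor{\frac{2k+k^*/12}{r}}. \qedhere \]
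\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
For $k=0$ the statement is Tur\'an's theorem, so let $k\ge1$ and suppose that $\nu_r(G)=\floor{2k/r}$. Theorem~\ref{thm:gyori} and \eqref{eq:middle} show that $m\le\eta n^2$, and then Theorem~\ref{thm:dense} gives $k^*<12r$. By \eqref{eq:kstar}, we have $p\mid n$ and $m<6r$. It remains to decide which graphs with these two properties attain equality.

For such a graph, Lemma~\ref{lem:core} gives $\nu_r(G)=\floor{J(G)/r}$. Let $\bar d_v$ be the number of missing edges at $v$, and put $s=\sum_v\floor{\bar d_v/p}$, so that $0\le s\le2m$. Then
\[ J(G)=n(n/p-1)-s\qquad\text{and}\qquad 2k=n(n/p-1)-2m. \]
So equality holds precisely when
\begin{equation}\label{eq:floors}
\floor{\frac{\rho-s}{r}}=\floor{\frac{\rho-2m}{r}}.
\end{equation}
If $2m\le\rho$, then both sides are zero. If $2m>\rho$ and $s=0$, then only the right side is negative. If $s>0$, then some vertex has at least $p$ non-neighbors. In the sum $2m-s=\sum_v(\bar d_v-\floor{\bar d_v/p})$, this vertex contributes at least $p-1$, and each of its non-neighbors contributes at least $1$. Thus $2m-s\ge2p-1\ge r$, and \eqref{eq:floors} fails.
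\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:main} fails for some small $n$ whenever $r\ge4$. The complete graph on $3p$ vertices has $k=3p$, so $\floor{2k/r}\ge4$. However, four edge disjoint $r$-cliques span at least $4r-6>3p$ vertices.

Our results can be restated in terms of decompositions. Partition $E(G)$ into single edges, each of cost $2$, and $r$-cliques, each of cost $r(r-2)$. The least total cost is $2e(G)-r\nu_r(G)$. By Theorems~\ref{thm:main} and~\ref{thm:equality}, for large $n$ its maximum over $n$-vertex graphs is $2t_{r-1}(n)+\rho$ if $r-1$ divides $n$, and $2t_{r-1}(n)$ otherwise. For $r=3$ this is the value found in \cite{BLPPPV}.

We have not determined the limit of $\phi_r(n,k)/n^2$ for fixed $r$ and arbitrary $k/n^2$. Corollary~\ref{cor:uniform} gives it within a factor of $8$ in general, and within a factor of $1+o(1)$ when $kr^2/n^2\to\infty$. It would be particularly interesting to find the right constant when $k$ has order $n^2/r^2$, where the order of $\phi_r(n,k)$ changes from $k$ to $n^2/r^2$.

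\end{document}
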